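\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{breaklinks=true}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\rout}{r_{\mathrm{out}}}

\begin{document}

\title[The inscribed radius estimate via ellipsoids]{The sharp inscribed radius estimate for mean curvature flow via touching ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof of Brendle's sharp estimates for the inscribed and outer radius under mean curvature flow, in the local form for $\al$-Andrews flows due to Haslhofer and Kleiner. When the touching balls in Andrews' noncollapsing argument are replaced by slightly flattened ellipsoids, the reaction term improves by a definite factor. Both estimates then follow from the convexity estimate and the second derivative test.
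\end{abstract}

\maketitle

\section{Introduction}

Consider a mean curvature flow of mean convex hypersurfaces $M_t=\D K_t\subset\R^{n+1}$. The inscribed radius $\rin(p,t)$ and the outer radius $\rout(p,t)$ are the radii of the largest balls that touch $M_t$ at $p$ from inside and from outside $K_t$. The flow satisfies the \emph{$\al$-Andrews condition} if both are everywhere at least $\al/H$. For closed hypersurfaces, Andrews \cite{And12} showed that this condition is preserved. Brendle \cite{Bre15} showed that it improves: for every $\delta>0$, one has $H\rin\geq 1/(1+\delta)$ and $H\rout\geq 1/\delta$ wherever $H$ is sufficiently large. The cylinder $S^1\times\R^{n-1}$ shows that the constant $1$ is optimal.

Haslhofer and Kleiner \cite{HK15} extended Brendle's result to local and weak solutions. Their \emph{$\al$-Andrews flows} \cite[Def.~1.6]{HK17} are generated, under restriction, parabolic rescaling and Hausdorff limits, by two kinds of flows: smooth flows in open subsets of $\R^{n+1}$ that satisfy the $\al$-Andrews condition, and level set flows of smooth compact domains that satisfy it. On a nonsmooth flow, $H$ is understood in the viscosity sense. We write $P(p,t,r)=B(p,r)\times(t-r^2,t]$, and we allow all constants to depend on $n$. This note gives a simpler proof of their theorem.

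\begin{theorem}[Haslhofer--Kleiner \cite{HK15}]\label{main}
Given $\delta,\al>0$, there is a constant $\eta=\eta(\delta,\al)<\infty$ such that
\[
\rin(p,t)\geq\frac{r}{1+\delta}\qquad\text{and}\qquad \rout(p,t)\geq\frac r\delta
\]
whenever $\{K_t\}$ is an $\al$-Andrews flow in $P(p,t,\eta r)$ with $p\in\D K_t$ and $H(p,t)\leq r^{-1}$.
\end{theorem}

Theorem \ref{main} contains Brendle's estimates, and it shows that ancient $\al$-Andrews flows in $\R^{n+1}$ satisfy the Andrews condition with constant $1$.

Like the earlier proofs, ours starts from the convexity estimate for the principal curvatures $\lambda_1\leq\dots\leq\lambda_n$. It is due to Huisken--Sinestrari \cite{HS99} and White \cite{Whi03}, and we use the following local version.

\begin{theorem}[{\cite[Thm.~1.10]{HK17}}]\label{convexity}
Given $\gamma,\al>0$, there is a constant $\Lambda_0=\Lambda_0(\gamma,\al)<\infty$ such that $\lambda_1(p,t)\geq-\gamma r^{-1}$ whenever $\{K_t\}$ is an $\al$-Andrews flow in $P(p,t,\Lambda_0r)$ with $p\in\D K_t$ and $H(p,t)\leq r^{-1}$.
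\end{theorem}

This says that the desired balls fit to second order at $p$. The difficulty is to show that they do not meet the hypersurface somewhere else. Brendle does so by combining two differential inequalities for the reciprocal radius with $L^p$-estimates and Stampacchia iteration; see also Langford \cite{Lan17}. Haslhofer and Kleiner use their global convergence theorem \cite[Thm.~1.12]{HK17} to produce an extremal ancient flow. They exclude it using the viscosity inequality of Andrews--Langford--McCoy \cite{ALM13}, the strong maximum principle, and the classification of asymptotic shrinkers.

Each of these proofs rests on a two-point computation for touching balls, followed by a global argument. We change the computation slightly, so that the global argument becomes unnecessary. For a ball of curvature $f$ touching at two points, the computation gives $(\D_t-\Delta)f\leq|A|^2f$. Since $H$ satisfies the corresponding equation, this shows only that bounds for $f/H$ are preserved. For a slightly flattened ellipsoid we find instead
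\[
(\D_t-\Delta)f\leq(1-\tfrac\eps2)|A|^2f .
\]
Thus $f$ can be compared directly with a barrier containing a power of $H$ smaller than one. The same argument handles both radii, and it gives $\eta$ explicitly in terms of $\Lambda_0$. For smooth flows, Theorem \ref{convexity} is the only result we quote. Weak flows are treated by approximation, as in \cite{HK15}.

The two-point method and the choice of frames come from Andrews \cite{And12}. For round balls, the good gradient term in our computation is the one found by Brendle \cite[Prop.~2.3]{Bre15}. That term vanishes when the two contact points are antipodal, and the new observation is that flattening the ball produces a gain in exactly this position. Our localization is similar to that of Brendle--Naff \cite{BN21}, who proved a local, nonsharp noncollapsing estimate. Comparison with a power $H^{1-\tau}$ goes back to Huisken \cite{Hui84}.

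\section{The proof}

Let $\{M_t\}$ be a smooth mean curvature flow, let $N$ be either of its two unit normals, and let $A=-dN$ be the corresponding shape operator. The mean curvature $H\geq0$ and the $\lambda_i$ always refer to the inward normal. With $\Box=\D_t-\Delta$, the position vector, the normal and the mean curvature satisfy
\[
\Box x=0,\qquad \Box N=|A|^2N,\qquad \Box H=|A|^2H .
\]
For $x,y\in M_t$ and $\eps>0$, put
\[
v=y-x,\qquad h=\langle v,N(x,t)\rangle,\qquad q=\tfrac12\big(|v|^2+\eps h^2\big).
\]
For $f>0$, the inequality $h\leq fq$ says that $y$ does not lie inside a certain oblate ellipsoid. This ellipsoid is tangent to $M_t$ at $x$, and its principal curvatures there are equal to $f$.

\begin{lemma}\label{ellipsoid}
Let $0<\theta<1$, and let $\eps>0$ be sufficiently small depending on $\theta$. Let $f=f(x,t)$ be smooth and positive. Suppose that $G=h-fq$ vanishes at a point $(x,y,t)$ with $x\neq y$, and that $G\leq0$ nearby at times up to $t$. If
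\begin{equation}\label{gap}
A\leq(1-\theta)f\qquad\text{and}\qquad |A|\leq f/\theta
\end{equation}
at $(x,t)$, then $\Box f\leq(1-\frac\eps2)|A|^2f$ at $(x,t)$.
\end{lemma}

\begin{proof}
Rescale so that $f(x,t)=1$. The constants in $O(\cdot)$ will depend only on $\theta$. Write $v=be_1+hN$, where $e_1,\dots,e_n$ is an orthonormal basis of $T_xM_t$. The equation $h=q$ becomes
\begin{equation}\label{contact}
b^2=2h-(1+\eps)h^2,
\end{equation}
so $0<h\leq2$ and $b^2\leq 2h$. Put $\beta=1-\eps h$ and $S=I-\beta A$. By \eqref{gap} we have $S\geq\theta$ and $S=O(1)$.

The spatial differential $dG=\beta\,dh-\langle v,dv\rangle-h\,df$ vanishes. Varying $x$ gives
\begin{equation}\label{gradient}
h\nabla f=b\,Se_1 .
\end{equation}
Varying $y$ shows that $\beta N-v$ is normal to $M_t$ at $y$. By \eqref{contact}, this vector has length $\rho=\sqrt{1-\eps b^2}$. Hence
\[
e_1'=\rho^{-1}\big((h-\beta)e_1-bN\big),\quad e_2,\ \dots,\ e_n
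\]
is an orthonormal basis of $T_yM_t$. Let $c=\langle e_1,e_1'\rangle$. Then $\rho c=h-\beta=1-b^2/h$, and therefore
\begin{equation}\label{angle}
1-c=b^2/h+O(\eps b^2).
\end{equation}

Take normal coordinates at $x$ and $y$ corresponding to these two bases, and set $D_i=\D_{x_i}+\D_{y_i}$ and $L=\D_t-\sum_iD_i^2$. For a scalar function $u$, write $Du=\sum_i(D_iu)e_i$. We have $D_iN=-Ae_i$, $D_1v=e_1'-e_1$, and $D_iv=0$ for $i\geq2$. Since $\beta/\rho=1+O(\eps h)$, it follows that
\begin{equation}\label{first}
\begin{aligned}
Dh&=-b\,(\rho^{-1}e_1+Ae_1)=O(|b|),\\
Dq&=-b\,(1+\beta/\rho)\,e_1+\eps h\,Dh=-2be_1+O(\eps h|b|).
\end{aligned}
\end{equation}
On functions of only one of the two points, $L$ acts as $\Box$. Thus $Lv=0$ and $LN=|A|^2N$, and the product rule gives
\begin{align*}
Lh&=|A|^2h-2(1-c)A_{11},\\
Lq&=-2(1-c)+\eps h\,Lh-\eps|Dh|^2 .
\end{align*}
By the second derivative test, $LG\geq 0$. Using \eqref{gradient}--\eqref{first} in the last step, we obtain
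\begin{align*}
0&\leq Lh-Lq-h\,\Box f+2\langle\nabla f,Dq\rangle\\
&=h\big(\beta|A|^2-\Box f\big)+2(1-c)S_{11}+2\langle\nabla f,Dq\rangle+\eps|Dh|^2\\
&=h\big(\beta|A|^2-\Box f\big)-2S_{11}\,b^2/h+O(\eps b^2).
\end{align*}
As $S_{11}\geq\theta$ and $h\leq2$, the error is absorbed when $\eps$ is small, and
\[
\Box f\leq(1-\eps h)|A|^2-\theta\,b^2/h^2 .
\]
If $h\geq\frac12$, this proves the lemma. If $h<\frac12$, then \eqref{contact} and \eqref{gap} give $b^2/h^2\geq1\geq\theta^2|A|^2$, which proves the lemma provided $\eps\leq\theta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for smooth flows]
We may assume that $\al,\delta\leq1$, and it is enough to prove the estimates with $7\delta$ in place of $\delta$. Translate and rescale so that $(p,t)=(0,0)$ and $\eta r=2$. Let $\kappa=1$ if $N$ points inward, and $\kappa=0$ if $N$ points outward. Put $\theta=\delta/3$, fix $\eps\leq\delta$ as in Lemma \ref{ellipsoid}, and set
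\[
\tau=\eps/5,\qquad \Lambda=\max\{\Lambda_0(\delta/n,\al),\,2/\delta,\,4n\}.
\]
On the region where the cutoff function $\psi=1-|x|^2+t\leq1$ is positive, define
\[
f=(\kappa+2\delta)H+\al^{-1}H^{1-\tau}(\Lambda/\psi)^{\tau}.
\]
We claim that
\begin{equation}\label{claim}
h\leq fq\qquad\text{for all $x,y\in M_t$ with $\psi(x,t)>0$.}
\end{equation}

Suppose not. Let $\Omega$ be the set of triples $(x,y,t)$ with $\psi(x,t)>0$ and $h\geq fq>0$. The Andrews condition gives $h\leq\al^{-1}Hq$. In particular $H>0$ wherever \eqref{claim} fails, so all such triples lie in $\Omega$. It also follows that $f\leq\al^{-1}H$ on $\Omega$, and hence
\begin{equation}\label{high}
H\geq H\psi\geq\Lambda\qquad\text{on }\Omega .
\end{equation}
Theorem \ref{convexity}, applied in $P(x,t,1)$, now gives $\lambda_1\geq-\delta H/n$ on $\Omega$. Thus $A\leq(\kappa+\delta)H$ and $|A|\leq3H$, so \eqref{gap} holds on $\Omega$.

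The set $\Omega$ is compact. Indeed, $H$ is bounded on the closure of $P(0,0,1)$, so \eqref{high} keeps both $\psi$ and $H$ away from zero. The inequality $|v|\geq h\geq\frac12f|v|^2$ gives $|v|\leq2/f\leq\frac12$, so $|y|\leq\frac32$. Finally, if $x$ and $y$ approach a common point, then $\limsup 2h/|v|^2$ is at most the largest eigenvalue of $A$ there. By \eqref{gap}, this cannot happen along a sequence in $\Omega$.

Consequently $h/(fq)$ attains a maximum $m>1$ on $\Omega$. At a maximum point, Lemma \ref{ellipsoid} applies to $mf$ and yields
\begin{equation}\label{upper}
\Box f\leq(1-\tfrac\eps2)|A|^2f .
\end{equation}
On the other hand, $\Box\psi=2n+1$ and $|\nabla\psi|\leq2$. By \eqref{high}, the function $w=\Lambda/\psi$ therefore satisfies
\[
\frac{\Box w}{w}=-\frac{\Box\psi}{\psi}-\frac{2|\nabla\psi|^2}{\psi^2}\geq-\frac{2n+9}{\psi^2}\geq-\frac{H^2}{n}\geq-|A|^2 .
\]
Since $H^{1-\tau}w^\tau$ is a concave function of $(H,w)$, we get
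\[
\frac{\Box(H^{1-\tau}w^\tau)}{H^{1-\tau}w^\tau}\geq(1-\tau)\frac{\Box H}{H}+\tau\frac{\Box w}{w}\geq(1-2\tau)|A|^2 .
\]
Hence $\Box f\geq(1-2\tau)|A|^2f$. This contradicts \eqref{upper}, because $2\tau<\eps/2$ and $|A|>0$. The claim \eqref{claim} follows.

Now take $\eta=2\Lambda(\al\delta)^{-1/\tau}$. Then $(\Lambda r)^\tau=\al\delta$, so $H(0,0)\leq r^{-1}$ implies $f(0,0)\leq(\kappa+3\delta)/r$. By \eqref{claim}, every $y\in M_0$ satisfies
\[
\langle y,N(0,0)\rangle\leq\frac{(1+\eps)(\kappa+3\delta)}{2r}\,|y|^2\leq\frac{\kappa+7\delta}{2r}\,|y|^2 .
\]
This says that $M_0$ misses the open ball of radius $r/(\kappa+7\delta)<1$ tangent at $0$ on the side of $N$. The two choices of $N$ give the two estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in general]
We use two facts about an $\al$-Andrews flow $\{K_t\}$. First, it is smooth in a backward parabolic neighborhood of each boundary point with $H<\infty$ \cite[Thm.~1.8]{HK17}. Second, the sets $K_t$ are nested, and on compact subsets of its spacetime domain $\{K_t\times\R\}$ is a Hausdorff limit of smooth $\frac\al2$-Andrews flows $\{K^j_t\}$ \cite[Sec.~4]{HK17}. Taking the product with $\R$ changes neither $H$ nor the two radii, so we replace $K_t$ by $K_t\times\R$. Let $\eta$ be twice the constant found above for smooth $\frac\al2$-Andrews flows in $\R^{n+2}$.

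Fix $r'<r$. Let $(p',t')$, with $t'<t$, be a boundary point so close to $(p,t)$ that the flow is smooth near it, with $H<1/r'$. Along a subsequence, the flows $\{K^j_t\}$ have boundary points $(p_j,t_j)\to(p',t')$ with $H\leq1/r'$. Otherwise, for $s$ near $t'$, the distance from a nearby exterior point to $K^j_s$ would grow at rate at least $1/r'$. The same would then hold for the distance to $K_s$, whose boundary moves more slowly than that.

Apply the smooth case at $(p_j,t_j)$ and let $j\to\infty$. We obtain a ball of radius $r'/(1+\delta)$ contained in $K_{t'}$. Since the flows are nested and $t'<t$, we also obtain an open ball of radius $r'/\delta$ disjoint from $K_t$. Both balls have $p'$ on their boundary. Letting $(p',t')\to(p,t)$ and then $r'\to r$ completes the proof.
\end{proof}

\end{document}
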